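\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,url}
\usepackage[margin=3cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\wt}{\operatorname{wt}}
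\newcommand{\sn}{\operatorname{sn}}

\begin{document}
\title{Densities and exceptional sets of integral quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clark, Pollack, Rouse and Thompson showed that an integral quadratic form in at least three variables misses $O(\sqrt{X})$ locally represented integers up to $X$, and that its values have a rational density. We replace the first statement by an asymptotic formula and prove a partial converse of the second: every sufficiently small positive rational number is the density of a ternary form. Ternary densities include a positive proportion of the rationals in every subinterval of $(0,\frac12)$, and omit a positive proportion in every subinterval of $(\frac12,1)$. This answers two questions of those authors. The existence results use a recent estimate of Hughes for shifted primes.
\end{abstract}

\maketitle

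\section{Introduction}

\subsection{Terminology}
A \textbf{form} is a nondegenerate quadratic form $f\in\Z[t_1,\ldots,t_n]$, not necessarily primitive. Changing sign if necessary, we take $f$ to be positive or indefinite, and we call this its \textbf{type}. Let $D_f$ be the set of nonzero integers represented by $f$, and let $D_{f,\loc}$ be the set of those represented over $\R$ and over every $\Z_p$. Put $\cE_f\coloneqq D_{f,\loc}\setminus D_f$. The form is \textbf{regular} if $\cE_f=\varnothing$. For $E\subset\Z$ we write $E(X)\coloneqq E\cap[-X,X]$. The \textbf{density} of $f$ is
\[ \delta(f)\coloneqq\lim_{X\to\infty}\frac{\#D_f(X)}{\iota X},\]
where $\iota=1$ for positive forms and $\iota=2$ for indefinite ones. Let $\delta_p(f)$ be the Haar measure of $f(\Z_p^n)$.

A form over $\Z_p$ is \textbf{ADC} if it represents every element of $\Z_p$ that it represents over $\Q_p$. Forms attached to maximal lattices are ADC. An element of $D_{f,\loc}$ is \textbf{spinor exceptional} if some spinor genus in the genus of $f$ does not represent it. A subset of $\Q\cap[0,1]$ has \textbf{positive proportion} if, for all large $H$, it has $\gg H^2$ elements of denominator at most $H$.

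\subsection{Earlier work}
Let $n\geq3$. The Near Regularity Theorem of Clark, Pollack, Rouse and Thompson \cite[Thm. 1.21]{CPRT} gives $\#\cE_f(X)=O(\sqrt X)$. It implies their Density Hasse Principle \cite[Cor. 1.22]{CPRT},
\begin{equation}\label{HASSE}
\delta(f)=\prod_p\delta_p(f),
\end{equation}
and hence that $\delta(f)$ is a positive rational number. They show that these densities are dense in $[0,1]$, but that ternary forms that are ADC at every prime attain only $0\%$ of the rationals \cite[Thms. 1.13, 1.14]{CPRT}. They leave two questions open. Is every rational in $(0,1)$ the density of a ternary form? Does the $0\%$ theorem hold without the ADC hypothesis?

\subsection{Some examples}

\begin{example}\label{LOCALEX}
Let $p,q$ be odd primes and let $u$ be a nonresidue modulo $p$. By \cite[\S2]{CPRT},
\[ \delta_p(x^2-uy^2+pz^2)=\frac{2p+1}{2p+2},\qquad \delta_q(x^2+qy^2-qz^2)=\frac{q+1}{2q}.\]
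The first form is anisotropic and maximal over $\Z_p$, and the second is isotropic. Each factor of the first kind puts at least $2^2$ into the denominator of $\delta(f)$; this is what drives the $0\%$ theorem. One factor of the second kind can cancel these powers of $2$, and the odd primes may cancel too. For instance, $q=31$ and $p=139,3$ give
\[ \frac{16}{31}\cdot\frac{279}{280}\cdot\frac78=\frac9{20}.\]
\end{example}

\begin{example}\label{EXCEX}\mbox{ }
\begin{itemize}
\item[a)] For $f=3x^2+4y^2+9z^2$, the set $\cE_f$ consists of the squares all of whose prime factors are $1$ modulo $3$ \cite[Ex. 4.5]{CPRT}. So $\#\cE_f(X)\asymp\sqrt{X/\log X}$. (The exponent $\frac14$ on the logarithm there should be $\frac12$.)
\item[b)] The form $(2x+z)^2+48(y^2+yz+z^2)$ misses $p^2$ for all primes $p\equiv5\pmod6$, although its spinor genus represents every square; see \cite{SP00}.
\item[c)] For $f=x^2+y^2+7z^2+7w^2$ we have $\#\cE_f(X)\asymp\log X$ \cite[Ex. 1.19]{CPRT}.
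\end{itemize}
\end{example}

\subsection{Results on the inverse problem}
The next two theorems answer both questions negatively. However, the first question has a positive answer for all small rationals.

\begin{thm}[Small rationals are densities]\label{INVERSE}
Fix a type, positive or indefinite.
\begin{itemize}
\item[a)] There is $c>0$ such that every rational number in $(0,c)$ is the density of a ternary form of that type.
\item[b)] Consider the primitive ternary forms of that type that are maximal, hence ADC, at all primes but one. Their densities in any nonempty open interval $I\subset(0,\frac12)$ form a set of positive proportion.
\end{itemize}
\end{thm}

\begin{thm}\label{OBSTRUCTION}
If a ternary form has density $\delta>\frac12$, then
\[ 2^{v_2(\delta)}\leq\frac{\delta}{2\delta-1}.\]
Hence in every nonempty open interval $I\subset(\frac12,1)$, the rationals that are not densities of ternary forms have positive proportion.
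\end{thm}
\noindent
For example, no ternary form has density $\frac45$ or $\frac67$. Also, the constant $c$ cannot exceed $\frac12$. We do not prove that $c=\frac12$ is admissible, and our $c$ is ineffective.

Theorem \ref{INVERSE} comes from the following statement about primes.

\begin{thm}[Product Theorem]\label{PRODUCT}
For each $\eta>0$ there is a finite set $F\subset\Q_{>0}$ with the following property. For every rational $r\in[\frac12,1]$ there are $s\in F$, a finite set $S$ of odd primes and an odd prime $q\notin S$ such that
\[ sr=\frac{q+1}{2q}\prod_{p\in S}\frac{2p+1}{2p+2},\qquad \frac1q+\sum_{p\in S}\frac1p<\eta.\]
\end{thm}
\noindent
This is in the spirit of Elliott's work on the group generated by shifted primes \cite{El95}. Here two shifts occur together, and no factor may be inverted or repeated. We eliminate prime factors from the largest downwards, as Croot and Martin do for Egyptian fractions \cite{Cr01,Ma00}. The main difficulty is economy: every step spends part of the power of $2$ dividing $q+1$, so $q$ has to be cancelled in $O(\log q)$ steps.

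The proof uses one nonclassical estimate, stated below as Theorem \ref{HUGHES}. It is taken from a recent preprint of Hughes \cite{Hu26}, which develops the method of \cite{OAI26} and of L\"u, Wang and Wu. Theorems \ref{INVERSE} and \ref{PRODUCT} depend on it; our other results do not.

\subsection{The sharp form of Near Regularity}

\begin{thm}[Sharp Near Regularity]\label{SHARP}
Let $f$ be a form in $n\geq3$ variables that is not regular, and let $T$ be its set of anisotropic primes. There is $c_f>0$ such that the following holds.
\begin{itemize}
\item[a)] If $n=3$ and the spinor genus of $f$ misses an element of $D_{f,\loc}$, then
\[\#\cE_f(X)\sim c_f\sqrt{X/\log X}.\]
\item[b)] If $n=3$, part a) does not apply, and $f$ misses a spinor exceptional integer, then
\[\#\cE_f(X)\sim c_f\sqrt X/\log X.\]
\item[c)] In all other cases, $\#\cE_f(X)\sim c_f(\log X)^j$ for an integer $0\leq j\leq\#T$.
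\end{itemize}
\end{thm}
\noindent
Example \ref{EXCEX} illustrates the three cases. The mechanisms behind a) and b) are known from work of Kneser, Schulze-Pillot and Hanke \cite{Kn61,SP80,SP00,Ha04}; what we add is the count. For exceptional integers of binary forms, see Golubeva \cite{Go98}.

\begin{cor}\label{SECOND}
Let $n\geq3$. The difference $\iota\delta(f)X-\#D_f(X)$ is asymptotic to $c_f\sqrt{X/\log X}$ in case a) and to $c_f\sqrt X/\log X$ in case b). For all other $f$ it is $O((\log X)^k)$ for some $k=k(f)$.
\end{cor}
\noindent
The local computations are in \S2, and Theorem \ref{SHARP} is proved in \S3. The analytic lemmas of \S4 are used in \S5 to prove the Product Theorem. The remaining proofs are in \S6.

\section{The local case}
\noindent
Let $f$ be a form over $\Z_p$. Its \textbf{representation table} lists, for each square class $s$ of $\Q_p$, the least valuation $v_s\leq\infty$ of a value of $f$ in that class. By \cite[Thm. 2.2]{CPRT},
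\begin{equation}\label{TABLE}
\delta_2(f)=\frac16\sum_s2^{-v_s},\qquad \delta_p(f)=\frac{p}{2(p+1)}\sum_sp^{-v_s}\quad(p>2).
\end{equation}

\begin{lemma}\label{LOCAL}
Let $f$ be a ternary form over $\Z_p$ with $\delta_p(f)>\frac12$ and $v_2(\delta_p(f))>0$. Then $\delta_p(f)=\frac{P+1}{2P}$ for an odd prime power $P\geq3$.
\end{lemma}
\begin{proof}
If $p=2$, then $6\delta_2(f)$ lies in $\Z[\frac12]\cap(3,6]$ and has valuation at least $2$. So it equals $4$, and we take $P=3$.

Let $p>2$. If $f$ is anisotropic, the sum in \eqref{TABLE} consists of three $2$-adic units, so $v_2(\delta_p(f))<0$. Thus $f$ is isotropic. It is primitive, since $\delta_p(f)>1/p$. Write $f=u_1x^2+u_2p^dy^2+u_3p^ez^2$ with units $u_i$ and $0\leq d\leq e$. We use the tables of \cite[\S2.2.2]{CPRT}.
\begin{itemize}
\item If $d=0$, then either $f$ is universal, or $e$ is even and the entries are $0,0,e+1,e+1$. So $\delta_p(f)$ is $1$ or $\sum_{i=0}^e(-1/p)^i$, a $2$-adic unit.
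\item If $d\geq2$, the entries are at least $0,2,3,3$, so $\delta_p(f)<\frac12$.
\item If $d=1$, the entries are $0,1,e,e+1$, so $\delta_p(f)=\frac12(1+p^{-e})$. \qedhere
\end{itemize}
\end{proof}
\noindent
For an odd prime $p$ and a finite set $S$ of odd primes, put
\[ g_p\coloneqq\frac{2p+1}{2p+2},\qquad G(S)\coloneqq\prod_{p\in S}g_p.\]

\begin{lemma}\label{REALIZE}
If $q\notin S$ is an odd prime, then $\frac{q+1}{2q}G(S)$ is the density of a primitive ternary form that is maximal at all primes other than $q$. The form is positive if $\#S$ is odd and indefinite if $\#S$ is even.
\end{lemma}
\begin{proof}
By \cite[Thm. 5.1]{CPRT} there is a form of this type that has the localizations of Example \ref{LOCALEX} at the primes of $S\cup\{q\}$, and is maximal and universal at all other primes. Apply \eqref{HASSE}.
\end{proof}

\section{Proof of Sharp Near Regularity}
\noindent
The set $\cE_f$ is finite if $n\geq5$, and empty if $n\geq4$ and $f$ is indefinite \cite[\S\S4.6, 4.7]{CPRT}. So we assume that $n=3$, or that $n=4$ and $f$ is positive. View $f$ as a lattice $L$ in a quadratic space $V$. Let $S_0$ consist of $2$ and the primes at which $L$ is not unimodular. We use three known facts.
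\begin{itemize}
\item[(F1)] There is $C\geq1$ such that $f$ represents every $N$ with $|N|>C$ that its spinor genus represents primitively. See \cite{DSP90} for positive ternary forms and \cite[Thm. 11.1.6]{Ca} for quaternary forms. An indefinite spinor genus is a single class, by Eichler's theorem.
\item[(F2)] If $n=4$, the spinor genus of $f$ represents (primitively) every nonzero integer that is locally (primitively) represented \cite[Ch. 11]{Ca}.
\item[(F3)] If $p\notin T$ and the spinor genus of $f$ represents $N$, then $f$ represents $Np^{2e}$ for some $e\geq 0$. This follows from strong approximation \cite[\S104]{OM}.
\end{itemize}

\subsection{Signs of local representations}
Let $n=3$. Fix a squarefree integer $t$ and $v\in V$ with $f(v)=t$. For $p\leq\infty$ let $\chi_p$ be the Hilbert symbol $(\,\cdot\,,-t\disc f)_p$, and let $\sn$ denote the spinor norm. Suppose that $m\in\Z^+$ and that $x\in V_p$ has $f(x)=tm^2$. Choose a rotation $\sigma$ with $\sigma x=mv$, and call $\chi_p(\sn\sigma)$ the \textbf{sign} of $x$. It is well defined, because the spinor norms of the stabilizer of $v$ form $\ker\chi_p$.

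Let $\Sigma_p(m)$ be the set of signs of such $x\in L_p$, and let $\Sigma_p^*(m)$ be the set of signs of the primitive ones. These depend only on $v_p(m)$. At $\infty$ we allow all $x\in V_\infty$ in both. Let $\Sigma(m)$ and $\Sigma^*(m)$ be the product sets over all $p\leq\infty$. Kneser's criterion \cite{Kn61,SP80} (see also \cite{CTX09}) takes the following form.
\begin{itemize}
\item The spinor genus of $f$ represents $tm^2$ if and only if $1\in\Sigma(m)$. It does so primitively if and only if $1\in\Sigma^*(m)$.
\item The integer $tm^2$ is spinor exceptional if and only if $-t\disc f$ is not a square and $\#\Sigma(m)=1$.
\end{itemize}

For $p\notin S_0$, identify $L_p$ with the trace zero matrices in $M_2(\Z_p)$, so that $f$ is a unit times the determinant. Rotations are conjugations, and $\sn$ is the determinant of the conjugating matrix. The primitive $x$ with $f(x)=tm^2$ are the $\operatorname{GL}_2(\Z_p)$-conjugates of $\left(\begin{smallmatrix}0&Dm^2\\1&0\end{smallmatrix}\right)$, for a fixed $D$. Conjugation by $\operatorname{diag}(1,m)$ takes this matrix to $m\left(\begin{smallmatrix}0&D\\1&0\end{smallmatrix}\right)$. Since $\chi_p$ is ramified exactly when $p\mid t$, we get
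\begin{equation}\label{SIGNS}
\Sigma^*_p(m)=\{\pm1\}\ \text{ if }p\mid t,\qquad \Sigma_p^*(m)=\{\chi_p(m)\}\ \text{ if }p\nmid t\text{ and }v\in L_p.
\end{equation}

\subsection{The exceptions in one square class}
Every $N\in D_{f,\loc}$ is a square times an integer that is locally primitively represented. Suppose that the squarefree part $t$ of $N$ has $|t|>C$ and has a prime factor outside $S_0$. Then $N\in D_f$, by (F1) together with \eqref{SIGNS} or (F2). So $\cE_f$ meets only finitely many square classes. Fix one of them, with squarefree representative $t$.

Enlarge $S_0$ to a finite set $S$ by adding the primes dividing $t$ and, if $n=3$, those with $v\notin L_p$. Below, $s$ denotes a positive integer composed of primes in $S$, and $k$ a positive integer prime to $S$. Then $ts^2k^2\in D_{f,\loc}$ if and only if $ts^2\in D_{f,\loc}$. For such $s$ put
\[ E_s\coloneqq\{k: ts^2k^2\notin D_f\}.\]
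This set is closed under taking divisors. If $n=4$, then $E_s\subset[1,C]$ by (F1) and (F2).

Let $n=3$, and let $\chi(k)=\prod_{p\mid k}\chi_p(k)$, the Jacobi symbol of $-t\disc f$ modulo $k$. We have $\Sigma^*(sk)=\chi(k)\Sigma^*(s)$ by \eqref{SIGNS}, and $\Sigma(s)=\bigcup_{s'\mid s}\Sigma^*(s')$. Therefore:
\begin{itemize}
\item[(i)] if $\chi(k)\in\Sigma(s)$ and $k>C$, then $k\notin E_s$;
\item[(ii)] if $k\notin E_s$, then $k$ has a divisor $k'\notin E_s$ with $\chi(k')\in\Sigma(s)$.
\end{itemize}
Here (i) follows from (F1), and (ii) follows on dividing a representation by its content. Let $\cN$ be the set of $k$ whose prime factors all have $\chi(p)=1$.

\smallskip\noindent
\textbf{Case 1:} $-t\disc f$ is a square, or $\Sigma(s)=\{\pm1\}$. Then $E_s\subset[1,C]$ by (i).

\smallskip\noindent
\textbf{Case 2:} $\Sigma(s)=\{-1\}$. By (ii), $\cN\subset E_s$. Suppose $k\in E_s$ has a prime factor $p$ with $\chi(p)=-1$. By (i), $p\leq C$, and one of $k$ and $k/p$ is at most $C$. So $E_s$ agrees with $\cN$ beyond $C^2$.

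\smallskip\noindent
\textbf{Case 3:} $\Sigma(s)=\{1\}$ and $-t\disc f$ is not a square. Let $k\in E_s$ exceed $C^2$. By (i), $k=pk'$ with $\chi(p)=-1$ and $k'\leq C$, so $p>C$. A prime $p'\mid k'$ with $\chi(p')=-1$ would give $pp'\in E_s$, contrary to (i). Thus $k'\in E_s\cap\cN$. Conversely, (ii) shows that $pk'\in E_s$ whenever $\chi(p)=-1$ and $k'\in E_s\cap\cN$. The set $E_s\cap\cN$ lies in $[1,C]$, and it is nonempty exactly when $ts^2\notin D_f$.

\subsection{Counting}
With $Y=\sqrt{X/|t|}$, our square class contributes $\sum_s\#E_s(Y/s)$ to $\#\cE_f(X)$. Since $\sum_ss^{-1/2}$ converges, the terms with $s>\sqrt Y$ contribute $O(Y^{3/4})$. In Case 2, Landau's theorem gives $\#E_s(y)\sim cy/\sqrt{\log y}$ with $c>0$. In Case 3, $\#E_s(y)=(\#(E_s\cap\cN)+o(1))y/(2\log y)$. Both estimates are uniform in $s$, so we may sum over $s\leq\sqrt Y$ by dominated convergence.

If a form or a spinor genus misses $ts^2k^2$, it misses $ts^2$. So Case 2 occurs for some $(t,s)$ exactly in the situation of part a). Failing that, Case 3 occurs with $E_s\neq\varnothing$ exactly in the situation of part b). This proves a) and b).

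In the remaining situation every $E_s$ lies in $[1,C]$. Fix $k\leq C$. The conditions $ts^2k^2\in D_{f,\loc}$ and $ts^2k^2\in D_f$ define upward closed sets of exponent vectors $(v_p(s))\in\N^S$. By Dickson's lemma there is $e_0$ such that both conditions depend only on the numbers $\min(v_p(s),e_0)$. Hence $\cE_f$ is a finite disjoint union of sets
\[ \Big\{N\prod_{p\in J}p^{2e_p}: e_p\geq0\Big\}.\]
Each has counting function asymptotic to a positive multiple of $(\log X)^{\#J}$. The spinor genus of $f$ represents $N$, so (F3) gives $J\subset T$. This proves c). \qed

\section{Cancelling factors with shifted primes}

\subsection{Notation}
The notation of \S3 is no longer in force. The letters $\ell,p,q$ denote primes. For a positive fraction $\rho=u/v$ in lowest terms, put $\|\rho\|\coloneqq\log(uv)$. By the prime factors of $\rho$ we mean those of $uv$, and $\rho$ is \textbf{$z$-smooth} if none exceeds $z$.

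Let $K$ be a large absolute integer and put $\theta\coloneqq e^{-3K}$. Let $\cZ$ be the set of odd primes $\ell$ for which the quadratic $L$-function of conductor $\ell$ has a real zero exceeding $1-c_0/\log\ell$. By Landau's theorem on real zeros \cite[\S5.9]{IK}, we may fix $c_0>0$ so that each element of $\cZ$ exceeds both $K$ and the square of its predecessor. Then
\begin{equation}\label{ZSUM}
\sum_{\ell\in\cZ,\ \ell>y}\frac1\ell\leq\frac2{\max(y,K)}.
\end{equation}
By Gallagher's prime number theorem \cite[Thm. 7]{Ga70}, there is $C\geq K$ such that
\begin{equation}\label{LINNIK}
\#\{x<p\leq2x: p\equiv b\ (\mathrm{mod}\ d)\}\geq\frac{x}{2\varphi(d)\log x}
\end{equation}
whenever $x$ is large, $d\leq x^{1/C}$ is a power of a prime outside $\cZ$, and $\gcd(b,d)=1$.

Finally, $\eps\leq\frac1{50}$ is the reciprocal of an integer, to be fixed in \S5.3. Unless indicated, implied constants do not depend on $\eps$ or on the exponents $A,B$ below. The meaning of ``large'' and of $o(1)$ may depend on them. In this section, implied constants are also independent of $K$ unless indicated.

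To keep track of the primes already used, put
\[ \wt(p)\coloneqq\begin{cases}p^{-1}\exp((\log p)^{1/20})&\text{if }4^i<p\leq2\cdot4^i\text{ for some }i,\\ p^{-1/2}&\text{otherwise.}\end{cases}\]
Note that $\wt(p)\geq1/p$. A set $\cF$ of primes is \textbf{thin} if $\wt(\cF)\coloneqq\sum_{p\in\cF}\wt(p)\leq1$.

Let $j\in\{1,2\}$. A \textbf{$j$-move for $h$} is an odd prime $p$ with $h\mid2p+j$. Its \textbf{output} is the integer $(2p+1)(2p+2)/h$. This is the product of the numerator and the denominator of $h^{(-1)^j}g_p$. So multiplying by $g_p$ removes $h$ from a denominator if $j=1$, or from a numerator if $j=2$, and introduces the prime factors of the output. The move is \textbf{tidy} if its output
\begin{itemize}
\item has no prime factor in $\cZ$,
\item has $2$-adic valuation at most $K$, and
\item has $p^\eps$-smooth part at most $p^{K\eps}$.
\end{itemize}

\begin{lemma}\label{TIDY}
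Let $x$ be large, and let $(m_i)_{i\in I}$ be a finite family of positive integers. Suppose that each prime power $e\leq x^{1/20}$ divides at most $O(\#I/e)+r_e$ of them, where $r_e\geq0$ and $\sum_er_e=o(\#I)$. Then all but $O(\#I/K)$ of the $m_i$ have no prime factor in $\cZ\cap[1,x^{1/20}]$, have $v_2(m_i)\leq K-2$, and have $(2x)^\eps$-smooth part at most $x^{K\eps/2}$.
\end{lemma}
\begin{proof}
The first two claims follow from the hypothesis and \eqref{ZSUM}. Only $o(\#I)$ of the $m_i$ are divisible by a proper prime power in $(x^{1/40},x^{1/20}]$. For the others, the logarithm of the smooth part is $\sum\Lambda(e)$, taken over the divisors $e\leq x^{1/20}$ of $m_i$ that are powers of primes at most $(2x)^\eps$. This sum has mean $O(\eps\log x)$, and Markov's inequality finishes the proof.
\end{proof}

\subsection{Long moves}
The first kind of move applies to any prime power, but it multiplies $\|\cdot\|$ by a large constant.

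\begin{lemma}\label{LONG}
Let $d>1$ be a power of a prime $\ell$ and let $j\in\{1,2\}$, with $j=2$ if $\ell=2$. Let $x\geq d^C$ be large and of the form $2\cdot4^i$. If $\ell\in\cZ$, suppose also that $x$ is large in terms of $d$. Let $\cF$ be thin, and let $\cB$ be a set of primes with $\sum_{\ell'\in\cB,\,\ell'\leq x}1/\ell'\leq(\log x)^{-3}$. Then there is a tidy $j$-move $p\in(x,2x]\setminus\cF$ for $d$ whose output is $x$-smooth and has no prime factor in $\cB$.
\end{lemma}
\noindent We call such a $p$ a \textbf{long move}.
\begin{proof}
Let $\cP$ be the set of $j$-moves for $d$ in $(x,2x]$. Then $\#\cP\gg x/(d\log x)$, by \eqref{LINNIK} or, if $\ell\in\cZ$, by the prime number theorem for a fixed progression.

If a prime power $e$ divides the output, then $p$ lies in one of two classes modulo $de$ or $de/2$. By the Brun--Titchmarsh inequality, Lemma \ref{TIDY} applies to the outputs. We discard its $O(\#\cP/K)$ exceptions.

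If the output has a prime factor $\ell'>x/d$, then $2p+j=db\ell'$ or $2p+3-j=b\ell'$, with $b\leq5d$. For each $b$, the primes $p$ and $\ell'$ are values of two linear forms. By the upper bound sieve \cite[Ch. 2]{HR}, the number of such $p$ is
\[ \ll\sum_{b\leq5d}\Big(\frac b{\varphi(b)}\Big)^2\frac{x}{db\log^2x}\ll\frac{x\log d}{d\log^2x}\ll\frac{\#\cP}C.\]
A prime $\ell'\leq x/d$ divides $O(x/(d\ell'))$ outputs. So the primes $\ell'\leq x/d$ in $\cB$ or in $\cZ\cap(x^{1/20},\infty)$ spoil $o(\#\cP)$ moves. Finally, $\cF$ has at most $\sqrt{2x}$ elements in $(x,2x]$. Since $K$ is large, some move remains.
\end{proof}

\subsection{Short moves}
The second kind of move barely increases $\|\cdot\|$, but it is available only for most $h$. Put $\Lambda_w(n)\coloneqq\prod_{\ell\leq w}\frac{\ell}{\ell-1}1_{\ell\nmid n}$.

\begin{thm}[Hughes]\label{HUGHES}
For each $A>0$ there are an integer $K_0\geq1$ and a constant $B_0$ with the following property. Put $w=(\log x)^{B_0}$ and $w_i=16^{i-1}(\log x)^{1/10}$. Let $\cA$ be the set of products $p_1\cdots p_{K_0}$ of primes with $w_i<\log p_i\leq2w_i$. Then for $j\in\{1,2\}$, uniformly in functions $\gamma$ with $|\gamma|\leq1$,
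\[ \sum_{x<n\leq2x}\big(\Lambda(n)-\Lambda_w(n)\big)\sum_{\substack{ah=2n+j\\a\in\cA}}\gamma(h)\ll_A\frac{x}{(\log x)^A}.\]
\end{thm}
\noindent
This is the second estimate of \cite[(2.2)]{Hu26}, which is the general form of \cite[Thm. 12]{Hu26}. In the notation there, we have taken $\mathfrak a=2$, $\nu=j$, $c=2$, $\vartheta=\frac14$, $\kappa=\frac1{10}$, $\xi=1$, $T=\{1,\ldots,K_0\}$ and the standard start.

A move $p$ for $h$ is \textbf{short} if it is tidy, it lies in some interval $(4^i,2\cdot4^i]$, its output is $h^{1-\theta/2}$-smooth, and
\begin{equation}\label{SHORTSIZE}
(\log h)^{1/11}\leq\log(p/h)\leq(\log h)^{1/9}.
\end{equation}
For large $h$, the logarithm of the output is then at most $\log h+(\log h)^{1/8}$. Call $h$ \textbf{rough} if all its prime factors exceed $\exp((\log h)^{1/20})$.

\begin{lemma}\label{SHORT}
Fix $A>0$. Let $X$ be large, let $j\in\{1,2\}$ and let $\cF$ be thin. Let $\cQ\subset[X^\theta,X^{1/10}]$ and $\cB$ be sets of primes with
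\[ \sum_{\ell\in\cQ}\frac1\ell\geq K,\qquad \beta\coloneqq\sum_{\ell\in\cB,\ \ell\leq X}\frac1\ell\leq(\log X)^{-3}.\]
Consider short $j$-moves $p\notin\cF$ for which $2p+3-j$ has a prime factor in $\cQ$ and the output has no prime factor in $\cB$. Call a rough $h\in(X,2X]$ \textbf{deficient} if it has fewer than $\exp((\log h)^{1/20})$ such moves. Then:
\begin{itemize}
\item[a)] The number of deficient integers is at most $X(\log X)^{-A}+O(\beta X\log X)$.
\item[b)] The number of deficient primes is at most $X(\log X)^{-A}+O_K(\beta X/\log X)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\cH$ be the set to be counted. We may assume $\#\cH\geq X(\log X)^{-A}$. We use Theorem \ref{HUGHES} with exponent $A+2$, taking $x$ to be the least power of $4$ exceeding $X\exp(\frac32\cdot16^{K_0-1}(\log X)^{1/10})$. Put
\[ Y=x/X,\qquad\cA'=\cA\cap[Y/4,5Y],\qquad M=\#\cA'.\]
For $(a,h)\in\cA\times\cH$, define integers $n,m$ by
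\[ 2n+j=j^2ah,\qquad m=2n+3-j.\]
Let $\cP$ be the set of pairs for which $n$ is a prime in $(x,2x]$. For these pairs, $n$ is a $j$-move for $h$ with output $j^2am$, and \eqref{SHORTSIZE} holds.

\smallskip\noindent Step 1: We show that $\#\cP\gg M\#\cH/\log x$. For fixed $h$, the condition $x<n\leq2x$ restricts $a$ to a subinterval of $[Y/4,5Y]$ of length at least $Y/4$. Write $a=a'p_{K_0}$. Since $\log a'\leq\frac2{15}w_{K_0}$ and $\log Y=\frac32w_{K_0}+O(1)$, the condition $w_{K_0}<\log p_{K_0}\leq2w_{K_0}$ is automatic for $a\in[Y/4,5Y]$. The prime number theorem gives $M\asymp(Y/\log Y)\sum_{a'}1/a'$. In particular, $M\geq Y/\log X$.

Fix $a'$ and $h$, and sift the values of $n$ as $p_{K_0}$ varies. An odd prime $\ell\leq w$ excludes one reduced class modulo $\ell$. The prime $2$ excludes at most one of the two reduced classes modulo $4$. We have $\log w=o(\log Y)$ and $\prod_{\ell>2}\ell(\ell-2)/(\ell-1)^2>0$. So the fundamental lemma and the Bombieri--Vinogradov theorem give, after summing over $a'$,
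\[ \sum_{a\in\cA:\ x<n\leq2x}\Lambda_w(n)\gg M.\]
Now sum over $h$ and apply Theorem \ref{HUGHES}, with $\gamma$ the indicator function of $j^2\cH$. The error is negligible, because $M\#\cH\geq x(\log X)^{-A-1}$.

Each $n\leq2x$ comes from at most $(2\log x)^{K_0}$ pairs. So any set of $O(x\exp(-(\log x)^{1/20}))$ values of $n$ may be ignored. This disposes of proper prime powers and proves the claim. It also lets us discard the pairs with $n\in\cF$, and those for which $m$ has a prime factor in $\cZ\cap(x^{1/20},\infty)$.

\smallskip\noindent Step 2: We sift $m$. By summing over $p_{K_0}$ first, we see that $\cA'$ satisfies the Siegel--Walfisz condition. Also $Y$ exceeds every power of $\log x$. So the bilinear Bombieri--Vinogradov theorem \cite[Thm. 17.4]{IK} gives, for every $A'$,
\begin{equation}\label{BV}
\sum_{k\leq X^{1/3}}\tau(k)^3\max_{\gcd(b,k)=1}\Big|\#\{(a,h)\in\cA'\times\cH: ah\equiv b\ (\mathrm{mod}\ k)\}-\frac{M\#\cH}{\varphi(k)}\Big|\ll_{A,A'}\frac{x}{(\log x)^{A'}}.
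\end{equation}
The divisor weight is inserted by Cauchy--Schwarz. The condition $\gcd(ah,k)=1$ has been dropped from the main term, which is harmless because all prime factors of $ah$ exceed $\exp((\log X)^{1/20})$.

For odd $\ell$, the conditions $\ell\mid n$ and $\ell\mid m$ put $ah$ in two distinct reduced classes modulo $\ell$. By \eqref{BV} and the upper bound sieve, the number of pairs in $\cP$ for which $m$ has no prime factor in $\cQ$ is $O(e^{-K}M\#\cH/\log x)$. Likewise, a prime power $e\leq x^{1/20}$ divides $m$ for at most $O(M\#\cH/(e\log x))+r_e$ pairs in $\cP$, where $\sum r_e=o(\#\cP)$. So Lemma \ref{TIDY} applies to the integers $m$. The pairs for which $a$ has a prime factor in $\cB\cup\cZ$ number at most $5Y(\beta+2e^{-w_1})\#\cH=o(\#\cP)$.

After discarding all these exceptions, at least half of $\cP$ remains, since $K$ is large. As $j^2a=x^{o(1)}$, the remaining moves are tidy. As $m\leq X^{1+o(1)}$ has a prime factor in $\cQ$, their outputs are $h^{1-\theta/2}$-smooth. So they are short.

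\smallskip\noindent Step 3: Every $h\in\cH$ is deficient, and $\exp((\log h)^{1/20})=o(M/\log x)$. Hence for $\gg M\#\cH/\log x$ of the remaining pairs, $m$ is divisible by some $\ell\in\cB$ with $\ell\leq(2X)^{1-\theta/2}$. For given $a$ and $\ell$, this confines $h$ to one class modulo $\ell$, leaving $O(X/\ell)$ values. Thus $M\#\cH/\log x\ll M\beta X$, which proves a). In b), both $h$ and $n$ are prime, and $a/\varphi(a)\leq2$. The upper bound sieve then improves $O(X/\ell)$ to $O(\theta^{-2}X/(\ell\log^2X))$, which proves b).
\end{proof}

\section{Proof of the Product Theorem}
\noindent
From now on $K,\theta,C$ are fixed, and implied constants may depend on them.

\subsection{Descent}
Suppose we are given a large $z$, a thin set $\cF$, and a set $\cB_0$ of primes at most $z$. A prime $\ell\leq z$ is \textbf{bad} if it lies in $\cB_0$. Recursively, a prime $\ell>z$ is \textbf{bad} if, for some $j$, it has fewer than $\exp((\log\ell)^{1/20})$ short $j$-moves outside $\cF$ whose output has no bad prime factor. This makes sense because such outputs involve only primes smaller than $\ell$. Let $\beta(y)$ be the sum of the reciprocals of the bad primes up to $y$.

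\begin{lemma}\label{BAD}
There is an absolute constant $\lambda$ with the following property. Fix $A>0$, and suppose that $z$ is large and $\beta(z)\leq(\log z)^{-A}$. Then
\[ \beta(y)\leq3(\log z)^{-A}\Big(\frac{\log y}{\log z}\Big)^\lambda\]
for every $y\geq z$ at which the right side is at most $(\log y)^{-3}$.
\end{lemma}
\begin{proof}
Let $X\geq z$ and suppose $\beta(X)\leq(\log X)^{-3}$. Apply Lemma \ref{SHORT}b) for both $j$, with $\cB$ the set of bad primes and $\cQ$ the set of all primes in $[X^\theta,X^{1/10}]$. For a suitable absolute $\lambda$, this gives
\[ \beta(2X)\leq\Big(1+O\Big(\frac1{\log X}\Big)\Big)\beta(X)+\frac{2}{(\log X)^{A+2}}\leq\Big(\frac{\log2X}{\log X}\Big)^\lambda\beta(X)+\frac2{(\log X)^{A+2}}.\]
Induct along $X=2^iz\leq y$. The additive terms have sum at most $(\log z)^{-A}$, and $(\log 2y/\log y)^\lambda\leq\frac32$.
\end{proof}

\begin{lemma}[Descent]\label{DESCENT}
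Let $\sigma\in\Q_{>0}$ have no bad prime factor, let $\|\sigma\|\leq\exp((\log z)^{1/30})$, and let $p_0$ be a prime. There is a set $S$, disjoint from $\cF\cup\{p_0\}$, of $O(\|\sigma\|/\log z)$ short moves for primes in $(z,e^{\|\sigma\|}]$ such that $\sigma G(S)$ is $z$-smooth, has no prime factor in $\cB_0$, and satisfies
\[ \|\sigma G(S)\|\leq\big(1+O((\log z)^{-1/2})\big)\|\sigma\|.\]
\end{lemma}
\begin{proof}
Write $\sigma$ as a list of factors $\ell^{\pm1}$. While the list has an entry $\ell^{(-1)^j}$ with $\ell>z$, choose a new short $j$-move $p\notin\cF\cup\{p_0\}$ for $\ell$ whose output has no bad prime factor. Replace the entry by the factors of $\ell^{(-1)^j}g_p$.

Put $u_0=\log z$. Give an entry with $\log\ell=u$ the value $\Psi(u)=u$ if $u\leq u_0$, and $\Psi(u)=3u-\sqrt{u_0u}$ if $u>u_0$. A move replaces $u>u_0$ by numbers $u_i\leq(1-\theta/2)u$ with $\sum u_i\leq u+u^{1/8}$. For each $i$ we have $\Psi(u_i)/u_i\leq3-(1+\theta/4)\sqrt{u_0/u}$. Therefore
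\[ \sum_i\Psi(u_i)\leq\Psi(u)-\frac\theta4\sqrt{u_0u}+3u^{1/8}\leq\Psi(u)-\frac\theta5\sqrt{u_0u}.\]
The initial total value is at most $3\|\sigma\|$. So the sum of $\sqrt{u_0u}$ over all moves is $O(\|\sigma\|)$. It follows that there are $O(\|\sigma\|/u_0)$ moves, and that $\sum u^{1/8}\ll\|\sigma\|/\sqrt{u_0}$. The number of moves is less than $\exp(u_0^{1/20})-1$, so a new move is always available.
\end{proof}

In what follows, $\cF$ always includes the primes used so far. The bad primes are recomputed after each application of Lemma \ref{DESCENT}, and they serve as $\cB$ in Lemmas \ref{LONG} and \ref{SHORT}. A long move for $d$ is taken with $d^C\leq x<4d^C$ unless we say otherwise.

For large $L$, a short move for $h>L$ or a long move for $d>L^{1/2}$ has weight at most $L^{-1}(\log L)^{-3}$. So $O(L)$ such moves have total weight at most $(\log L)^{-2}$. This proves the weight bounds in the next two propositions, and it keeps $\cF$ thin throughout their proofs.

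\subsection{Removing the large primes}
Lemma \ref{BAD} covers a limited range of scales. To pass through all of them, we restart the descent from time to time with long moves.

\begin{prop}\label{SMOOTH}
Let $N$ be large, put $L=N(\log N)^{1/4}$, and let $\wt(\cF)\leq\frac12$. Let $\rho\in\Q_{>0}$ have $\|\rho\|\leq N$ and no prime factor in $\cZ$. There is a finite set $S$ of odd primes, disjoint from $\cF$ and of weight at most $(\log L)^{-2}$, such that $\rho'=\rho G(S)$ is $L$-smooth, has no prime factor in $\cZ$, and satisfies
\[ \|\rho'\|\leq L,\qquad v_2(\rho')\geq v_2(\rho)-O(L/\log L).\]
\end{prop}
\begin{proof}
Put $R=(4C)^5$, and define $z_i$ by $\log z_i=(\log L)^{R^i}$. Let $I$ be least with $\log z_I\geq N$. Then $\rho$ is $z_I$-smooth. Also $R^{I-1}\leq\log N$, so $(4C)^I\leq(\log N)^{1/4}$.

For $i=I-1,\ldots,0$ we turn a $z_{i+1}$-smooth fraction into a $z_i$-smooth one. Take $z=z_i$ and $\cB_0=\varnothing$. Lemma \ref{BAD}, with $A=(R+1)(\lambda+4)$, gives $\beta(y)\leq(\log y)^{-3}$ whenever $\log y\leq(\log z)^{R+1}$. Treat in turn each factor $\ell^{(-1)^j}$ with $\ell>z$, counted with multiplicity. Lemma \ref{LONG} gives a long $j$-move $p_0$ for $\ell$ such that $\ell^{(-1)^j}g_{p_0}$ has no bad prime factor. This fraction has norm at most $3C\log\ell$. Lemma \ref{DESCENT} turns it into a $z$-smooth fraction of norm at most $4C\log\ell$, using $O(\log\ell/\log z)$ moves.

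Each round multiplies the norm by at most $4C$, so the norm stays at most $L$. The total number of moves is $\ll\sum_iL/\log z_i\ll L/\log L$. Each is a tidy move for an odd prime. So it lowers $v_2$ by at most $K$ and introduces no prime of $\cZ$.
\end{proof}

\subsection{Halving the norm}
So far the norm has only grown. We now make numerator and denominator cancel. Call $\rho$ \textbf{$L$-reduced} if it is $2L$-smooth, has no prime factor in $\cZ$, and satisfies
\[ \|\rho\|\leq L,\qquad v_2(\rho)\geq L/\sqrt{\log L}.\]

\begin{prop}\label{HALVE}
For a suitable choice of $\eps$, the following holds for all large $L$. Let $\rho$ be $L$-reduced with $|\log\rho|\leq2$, and let $\wt(\cF)\leq\frac12$. There is a finite set $S$ of odd primes, disjoint from $\cF$ and of weight at most $(\log L)^{-2}$, such that $\rho G(S)$ is $(L/2)$-reduced.
\end{prop}
\begin{proof}
Take $z=L$. For fixed $B\geq5$, call an $L$-smooth fraction $\sigma$ \textbf{$B$-spread} if
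\[ |v_\ell(\sigma)|\leq2L(\log L)^B/\ell\quad\text{for all }\ell.\]
Suppose that $\|\sigma\|\ll L$. To \textbf{work at level $B$} means to take
\[ \cB_0=\{\ell\leq L:|v_\ell(\sigma)|\geq L(\log L)^B/\ell\},\]
where $\sigma$ is the current fraction. Then $\beta(L)\leq(\log L)^{1-B}$, and Lemma \ref{BAD} gives
\begin{equation}\label{LEVEL}
\beta(L^{2C})\ll(\log L)^{1-B}.
\end{equation}
A $B$-spread $\sigma$ stays $B$-spread when it is multiplied by an $L$-smooth fraction of norm $O(\log L)$ with no prime factor in $\cB_0$.

\smallskip\noindent Step 1: We spread out $\rho$. Put $k=\lceil L/\sqrt{\log L}\rceil$. By grouping equal primes, write
\[ \rho=2^k\rho_0\prod_id_i^{\pm1},\qquad\|\rho_0\|\leq L^{1/2}\log L.\]
Here $\rho_0$ is $L^{1/2}$-smooth with $v_2(\rho_0)\geq0$. There are at most $2L/\log L$ numbers $d_i$, each a prime power in $(L^{1/2},2L]$, and the powers of $2$ among them have exponent $+1$.

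Start with $\sigma=2^k\rho_0$ and work at level $5$. For each $i$, apply a long move and then Lemma \ref{DESCENT} to $d_i^{\pm1}$, and multiply $\sigma$ by the result. This is possible by \eqref{LEVEL}. It takes $O(1)$ moves and adds $O(\log L)$ to $\|\sigma\|$. At the end, $\sigma$ is $\rho$ times the product of the $g_p$ used. It is $5$-spread, and $\|\sigma\|\ll L$.

\smallskip\noindent Step 2: We cancel. Let $\cR$ be the set of primes in $[L^{3\theta},L^{1/10}]$. By the choice of $\theta$, we have $\sum_{\ell\in\cR}1/\ell\geq2K$. Put
\[ \nu_\ell=v_\ell(\sigma)+\tfrac12 1_{\ell\in\cR},\qquad\Phi(\sigma)=\sum_\ell|\nu_\ell|\log\ell=\|\sigma\|+O(L^{1/10}),\]
\[ \mu_j(\sigma)=\sum_{\ell>L^\eps}\max\big(0,(-1)^jv_\ell(\sigma)\big)\log\ell\qquad(j=1,2).\]
Suppose that $\sigma$ is $B$-spread and that $\mu_1(\sigma),\mu_2(\sigma)\geq L/100$. Put $B'=(B+3)/\eps+3$. Working at level $B'$, we will perform a batch of $\lfloor L/(2000\log L)\rfloor$ \textbf{exchanges}. Each exchange takes $O(1)$ moves, multiplies $\sigma$ by a fraction of norm at most $10\log L$, keeps $\sigma$ $B'$-spread, and lowers $\Phi$ by at least $\theta\log L$.

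We describe one exchange. No $\nu_\ell$ with $\ell\in\cR$ vanishes. So there is $j$ for which
\[ \cQ=\{\ell\in\cR:(-1)^j\nu_\ell<0\}\]
has reciprocal sum at least $K$. Let $\cW$ be the set of primes $\ell\in(L^\eps,L]$ with $(-1)^j\nu_\ell\geq1$. Since the batch began, $\sigma$ has changed by a factor of norm at most $L/200$. So the primes outside $\cW$ contributed at most $L/200+O(L^{1/10})$ to $\mu_j$ at the start of the batch. Those in $\cW$ therefore contributed at least $L/300$. At that time $\sigma$ was $B$-spread, so
\[ \sum_{\ell\in\cW}\frac1\ell\gg(\log L)^{-B-1}.\]
Hence $\cW$ has $\gg y(\log L)^{-B-2}$ elements in some interval $(y,2y]$ with $L^\eps\leq y\leq L$. Let $t\leq1/\eps$ be least with $y^t\geq L$, and form the products of $t$ distinct such elements. These products are rough. Some interval $(X,2X]$ with $L\leq X\leq L^3$ contains at least $X(\log L)^{3-B'}$ of them.

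By \eqref{LEVEL} and Lemma \ref{SHORT}a) with $A=B'$, only $O(X(\log L)^{2-B'})$ integers in this interval are deficient. So one of our products $h$ has a short $j$-move $p_0\notin\cF$ whose output has no bad prime factor, and for which some $\ell_0\in\cQ$ divides $2p_0+3-j$. Write
\[ h^{(-1)^j}g_{p_0}=\ell_0^{(-1)^j}\sigma_1.\]
Lemma \ref{DESCENT} turns $\sigma_1$, in $O(1)$ moves, into an $L$-smooth fraction $\sigma_2$ with
\[ \|\sigma_2\|\leq\log h-\log\ell_0+o(\log L).\]
Together these moves multiply $\sigma$ by $(\ell_0/h)^{(-1)^j}\sigma_2$, which has norm at most $10\log L$. By the definition of $\cW$, removing $h$ lowers $\Phi$ by $\log h$ and raises no $|v_\ell(\sigma)|$. By the definition of $\cQ$, inserting $\ell_0$ does not raise $\Phi$. So $\Phi$ falls by at least $\log\ell_0-o(\log L)\geq\theta\log L$. The new fraction is $B'$-spread, because $\ell_0$ and $\sigma_2$ avoid $\cB_0$. This completes the exchange.

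We repeat batches, replacing $B$ by $B'$ each time, for as long as $\mu_1,\mu_2\geq L/100$. Since $\Phi\ll L$ initially, there are $O(1)$ batches. In particular $B$ stays bounded in terms of $\eps$. We end with $\sigma=\rho G(S)$, where $\mu_j(\sigma)<L/100$ for some $j$.

\smallskip\noindent Step 3: We account for the small primes. We have made $O(L/\log L)$ moves. All are tidy, and all satisfy $L<p\leq L^{O(1)}$. The implied constants do not depend on $\eps$. So the primes up to $L^\eps$ contribute at most
\[ k\log2+\|\rho_0\|+K\eps\sum_{p\in S}\log p=O(\eps L)+o(L)\]
to $\|\sigma\|$. Fix $\eps$ so that this is at most $L/100$. Then the numerator or the denominator of $\sigma$ has logarithm at most $L/50$. Since $|\log\sigma|\leq2+\sum_{p\in S}1/p\leq3$, we get $\|\sigma\|\leq L/25+3\leq L/2$. Finally, $\sigma$ is $L$-smooth, has no prime factor in $\cZ$, and satisfies
\[ v_2(\sigma)\geq k-K\#S\geq\frac{L/2}{\sqrt{\log(L/2)}}.\qedhere\]
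\end{proof}

\subsection{Completion of the proof}
We may assume $\eta<\frac12$. Choose $L_0$ so that Proposition \ref{HALVE} holds for $L\geq L_0$ and
\[ \sum_{i\geq0}\big(\log(2^iL_0)\big)^{-2}<\frac\eta4.\]
Let $F=\{s\in\Q_{>0}:\|s\|\leq L_0\}$. This is a finite set.

Let $r\in[\frac12,1]$ be rational. First remove the prime factors of $1/r$ that lie in $\cZ$, one at a time, by long moves. Take $x$ so large that these moves have total weight less than $\eta/4$. This gives a fraction $G(S_1)/r$ with no prime factor in $\cZ$.

Let $k$ be large in terms of $r$, $S_1$ and $\eta$. Let $q\notin S_1\cup\cZ$ be a long $2$-move for $2^k$. We can avoid $\cZ$ because it has at most one element in $(x,2x]$. Then $\wt(q)<\eta/4$. The fraction
\[ \rho=\frac1r\cdot\frac{q+1}{2q}\,G(S_1)\]
has no prime factor in $\cZ$, and it satisfies $\|\rho\|\leq2Ck$ and $v_2(\rho)\geq k/2$.

Apply Proposition \ref{SMOOTH} with $N=2Ck$ and $\cF=S_1\cup\{q\}$. Since $L/\sqrt{\log L}=o(k)$, the result is $L$-reduced. Now apply Proposition \ref{HALVE} at $L,L/2,L/4,\ldots$, until the parameter drops below $L_0$. The primes used are distinct, and their total weight stays below $\eta$. In particular the current fraction always lies in $[\frac14,2]$, so the hypotheses of the proposition continue to hold. The final fraction is an element
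\[ s=\frac1r\cdot\frac{q+1}{2q}\,G(S)\]
of $F$, with $q\notin S$ and $1/q+\sum_{p\in S}1/p<\eta$. This proves Theorem \ref{PRODUCT}. \qed

\section{Proofs of the remaining results}

\subsection{Proof of Theorem \ref{INVERSE}}
a) Take $\eta=\frac14$ in Theorem \ref{PRODUCT}, so that $3\notin S\cup\{q\}$. If $\#S$ has the wrong parity for the given type, add $3$ to $S$. This multiplies the product by $\frac78$. By Lemma \ref{REALIZE}, for each rational $r\in[\frac12,1]$ there are $s\in F\cup\frac78F$ and a ternary form $f$ of the given type with $\delta(f)=sr$.

Let $m$ be a common denominator of the finite set $F\cup\frac78F$. Multiplying a form by a positive integer divides its density by that integer. So for each $i\geq0$, the form $2^ims\cdot f$ has density $r/(2^im)$. These numbers exhaust $\Q\cap(0,1/m]$.

\smallskip\noindent
b) We have $g_p\to1$ and $\prod_pg_p=0$. So there are finite sets $S',S''$ of odd primes, with cardinalities of opposite parity, such that $\frac12G(S')$ and $\frac12G(S'')$ lie in $I$. In Theorem \ref{PRODUCT} all the primes exceed $1/\eta$, and $|2sr-1|<\eta$. So for small $\eta$, the set $S\cup\{q\}$ is disjoint from $S'\cup S''$, and both $srG(S')$ and $srG(S'')$ lie in $I$. By Lemma \ref{REALIZE}, one of them is the density of a form of the required kind.

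Thus every rational $r\in[\frac12,1]$ yields such a density $s'r\in I$, with $s'$ in a fixed finite set. The map $r\mapsto s'r$ has bounded fibers, and it increases denominators by at most a bounded factor. So its image has positive proportion. \qed

\subsection{Proof of Theorem \ref{OBSTRUCTION}}
By \eqref{HASSE}, every $\delta_p(f)$ is at least $\delta>\frac12$. If none has positive $2$-adic valuation, then $2^{v_2(\delta)}\leq1\leq\delta/(2\delta-1)$. By Lemma \ref{LOCAL}, a factor of positive valuation equals $\frac{P+1}{2P}\leq\frac23$. Since $(\frac23)^2<\frac12$, there is at most one such factor. In that case
\[ 2^{v_2(\delta)}\leq\frac{P+1}2=\frac{\delta_p(f)}{2\delta_p(f)-1}\leq\frac\delta{2\delta-1}.\]
For the last assertion, shrink $I$ so that it is bounded away from $\frac12$. Then the reduced fractions in $I$ whose numerator is divisible by a suitable fixed power of $2$ violate the inequality, and they have positive proportion. \qed

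\subsection{Proof of Corollary \ref{SECOND}}
Let $S_0$ be as in \S3. Write a nonzero integer of admissible sign as $sm$, where $s>0$ is composed of primes in $S_0$ and $m$ is prime to $S_0$. For fixed $s$, membership in $D_{f,\loc}$ depends only on $m$ modulo $4\prod_{p\in S_0}p$. With $k=\#S_0$, there are $O((\log X)^k)$ values $s\leq X$, and $\sum_{s>X}1/s\ll(\log X)^k/X$. Therefore
\[ \#D_{f,\loc}(X)=\alpha X+O((\log X)^k)\]
for some $\alpha$. Since $\cE_f$ has density zero, $\alpha=\iota\delta(f)$. Now subtract $\#\cE_f(X)$ and apply Theorem \ref{SHARP}. \qed

\subsection{Remarks on the constant $\frac12$}
We expect that every rational in $(0,\frac12)$ is the density of a ternary form. Our argument does not control the finite set $F$. In Theorem \ref{INVERSE}a) we absorbed $F$ by scaling, which is why $c$ is unspecified and why the forms there need not be primitive. To remove $F$ from the Product Theorem, one would at least have to understand the completely multiplicative functions $\psi$ with $\psi(2p+1)=\psi(2p+2)$ for all large $p$. This concerns three linear forms at once, whereas Theorem \ref{HUGHES} concerns two. We also do not know whether the ternary densities in $(\frac12,1)$ make up $0\%$ of the rationals.

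\end{document}
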